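\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Statistical hyperbolicity without negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finitely generated nonamenable group with an unbounded quasi-cocycle into
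$\ell^p$ is statistically hyperbolic for every finite generating set, and in the sharpest form:
the average distance between two points of the sphere of radius $n$ is $2n-O(1)$. The theorem
applies to all groups with positive first $\ell^2$-Betti number, among them infinite torsion
groups and simple groups, and to all groups measure equivalent to an acylindrically hyperbolic
group. We then prove statistical hyperbolicity for direct products of such groups with each other
and with groups of rapid decay, with no restriction on the generating set or on the growth rates
of the factors.
\end{abstract}

\maketitle

\section{Introduction}

Choose two elements at random from a large sphere in a Cayley graph. This paper gives a
cohomological condition under which the route between them through the identity is, on average,
within a bounded amount of being shortest.

Let $G$ be an infinite group with a finite symmetric generating set $S$, and let $S_n$ and $B_n$ be
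the sphere and the ball of radius $n$ about the identity $e$. Duchin, Leli\`evre and Mooney
\cite{DLM} defined the {\em sprawl}
$$E(G,S)=\lim_{n\to\infty}\frac1{|S_n|^2}\sum_{x,y\in S_n}\frac{d(x,y)}{n},$$
and called $(G,S)$ {\em statistically hyperbolic} when the limit exists and equals $2$. They proved
that this is the case for every generating set of a non-elementary hyperbolic group. We replace
hyperbolicity by the following hypothesis.

\begin{definition}
Let $1<p<\infty$, let $\cB$ be a Banach space, and let $G$ act on $\ell^p(G;\cB)$ by
$(g\xi)(z)=\xi(g^{-1}z)$. A map $q:G\to\ell^p(G;\cB)$ is a {\em quasi-cocycle} if its {\em defect}
$\sup_{g,h}\|q(gh)-q(g)-g\,q(h)\|$ is finite. We write $\cQ$ for the class of finitely generated
nonamenable groups that have an unbounded quasi-cocycle for some $p$ and $\cB$.
\end{definition}

\noindent(The case of $\ell^2(G)$ was singled out by Thom \cite{Thom}. Little is lost by taking
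$\cB=\R$ on a first reading.)

Our main result, Theorem~\ref{main} in \S\ref{sec-main}, says that for every $G\in\cQ$ and every $S$,
$$\frac1{|S_n|^2}\sum_{x,y\in S_n}d(x,y)=2n-O(1),$$
and that the deficit $2n-d(x,y)$ has an exponential tail, uniformly in $n$. Along the way we show
that the spheres have definite exponential growth, which for hyperbolic groups is a theorem of
Coornaert \cite{Coo}.

The extent of $\cQ$ is discussed in \S\ref{sec-range}. Among finitely generated groups, it contains
those that are acylindrically hyperbolic, those that are only measure equivalent to such a group,
the nonamenable groups with nonzero first $\ell^p$-cohomology, and in particular all groups with
positive first $\ell^2$-Betti number. Thus there are infinite torsion groups, and infinite simple
groups, that are statistically hyperbolic for every finite generating set.

\subsection*{Products}

Direct products need a different argument, since definite exponential growth already fails for
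$F_2\times F_2$. In \S\ref{sec-prod} we consider $\Gamma=G_1\times\cdots\times G_k\times H$, where
each $G_i$ is in $\cQ$ and $H$ has the rapid decay property. Theorem~\ref{products} says that if
$\Gamma$ has exponential growth, then $E(\Gamma,S)=2$ for every $S$. The product result of
\cite{DLM} allows other kinds of second factor, but it requires each generator to lie in a single
factor and the hyperbolic factor to grow faster than the other. We need neither condition.

\subsection*{Earlier work}

Osborne and Yang \cite{OY} extended the theorem of \cite{DLM} to non-elementary relatively
hyperbolic groups, and treated certain of their products. Han and Yang \cite{HY} extended it to
statistically convex-cocompact actions with a strongly contracting element, which covers the word
metrics that have such an element. They asked how far statistical hyperbolicity for all generating
sets characterizes relative hyperbolicity. For Teichm\"uller space, see \cite{DDM}. Other counting
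problems in arbitrary word metrics on acylindrically hyperbolic groups were solved by Choi
\cite{Choi} and by Ding and Yang \cite{DY}. The arguments of \cite{OY,HY,Choi,DY} use elements with
hyperbolic-like axes, which the groups considered here need not have.

%%%%%%%%%%%%
\section{Quasi-cocycles and windows}\label{sec-windows}

We order $S$ and spell each group element $x$ by its lexicographically first geodesic word. Subwords
of these words are again of this kind, so we may count them as group elements. The prefix of $x$ of
length $t$ is written $x_t$. Let $\omega=\lim|S_n|^{1/n}=\lim|B_n|^{1/n}$. Since $|S_n|$ is
submultiplicative, $|S_n|\ge\omega^n$ for all $n$. If the group is nonamenable, F\o lner's criterion
gives $\theta<1$ with $|B_{n-1}|\le\theta|B_n|$ for all $n\ge1$. Then $\omega>1$ and
\begin{equation}\label{folner}
|B_{n-j}|\le\theta^j|B_n|\le\frac{\theta^j}{1-\theta}\,|S_n|\qquad(0\le j\le n).
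\end{equation}

\subsection{Windows}

The example to keep in mind is the free group $F_2=\langle a,b\rangle$. Let $q(g)(z)$ be $1$ or $-1$
if the geodesic from $e$ to $g$ crosses the edge $(z,za)$ forwards or backwards, and $0$ otherwise.
This is an unbounded cocycle. Restricting $q(y)-q(x)$ to a finite set $F$ records the $a$-edges based
in $F$ that separate $x$ from $y$. We think of $F$ as a window through which the pair is observed.

Now fix $G\in\cQ$ and an unbounded quasi-cocycle $q$. Replacing $q(g)$ by
$\frac12(q(g)-g\,q(g^{-1}))$ changes it by a bounded amount. After doing this and rescaling, we may
assume that $Q(x,y):=x\,q(x^{-1}y)$ satisfies
$$Q(y,x)=-Q(x,y),\qquad \|Q(x,y)+Q(y,z)-Q(x,z)\|\le1.$$
Put $L=1+\max_{s\in S}\|q(s)\|$. Then $Q$ is $L$-Lipschitz in each variable, and
$\|Q(x,y)\|\le L\,d(x,y)$. For a finite set $F\subset G$, define
$$\delta_F(x,y)=\|Q(x,y)\one_F\|.$$
This is symmetric in $x$ and $y$, is nondecreasing in $F$, and satisfies
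$\delta_{gF}(gx,gy)=\delta_F(x,y)$ and
\begin{equation}\label{triangle}
\delta_F(x,z)\le\delta_F(x,y)+\delta_F(y,z)+1.
\end{equation}
Every point of $G$ lies in $zF$ for exactly $|F|$ elements $z$, so for every $\xi$,
\begin{equation}\label{fubini}
\sum_{z\in G}\|\xi\one_{zF}\|^p=|F|\,\|\xi\|^p.
\end{equation}
It follows that only polynomially many translates of a window can tell two points apart:
\begin{equation}\label{walls}
W_F(x,y):=\{z\in G:\delta_{zF}(x,y)>1\}\qquad\hbox{satisfies}\qquad
|W_F(x,y)|\le|F|\,(L\,d(x,y))^p.
\end{equation}

\subsection{Visibility and markers}

Let $V_r(F)=\bigcup_{u\in B_r}W_F(e,u)$. Summing \eqref{walls} over the ball bounds its size by
$|F|(Lr)^p|B_r|$. The main theorem depends on the fact that the factor $r^p$ can be removed.

\begin{lemma}[Visibility lemma]\label{visible}
There is a constant $C_1$ such that $|V_r(F)|\le C_1|F|\,|B_r|$ for all $r\ge0$ and all finite $F$.
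\end{lemma}

\begin{proof}
For $t\ge1$ define a function on $G$ by
$$f_t(z)=\Bigl(\sum_{u\in S_t}\|q(u)(z)-q(u_{t-1})(z)\|_{\cB}^p\Bigr)^{1/p}.$$
Then $\|f_t\|_p\le L|S_t|^{1/p}$. By \eqref{folner}, the sum $f=f_1+\cdots+f_r$ has norm at most
$L|B_r|^{1/p}/(1-\theta^{1/p})$. Telescoping along the prefixes of $u$ shows that
$\|q(u)(z)\|_{\cB}\le f(z)$ for all $u\in B_r$ and all $z$. Hence $\|f\one_{zF}\|_p>1$ for every
$z\in V_r(F)$, and we apply \eqref{fubini} to $f$.
\end{proof}

We will often use the definition of $V_r(F)$ in the following translated form:
\begin{equation}\label{unseen}
\hbox{if } x^{-1}\notin V_r(F) \hbox{ and } d(x,u)\le r, \hbox{ then } \delta_F(x,u)\le1.
\end{equation}

The next lemma says that any two points can be moved far apart, as seen through some window, by a
short group element.

\begin{lemma}[Marker lemma]\label{marker}
For each $M>0$ there are a finite set $F$ and a constant $C_2$ with the following property. For all
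$r\ge2$ and $a,b\in B_r$, there are $z,m\in G$ of length at most $C_2\log r$ such that
$\delta_{zF}(a,mb)\ge M$.
\end{lemma}

\begin{proof}
By Kesten's criterion for amenability and Riesz--Thorin interpolation, the operator
$\xi\mapsto|S|^{-1}\sum_{s\in S}s\xi$ has norm $\sigma<1$ on $\ell^p(G)$. By the triangle inequality
in $\cB$, its norm on $\ell^p(G;\cB)$ is at most $\sigma$. Let $w_k$ be the position of simple random
walk after $k$ steps. Then $\PP(w_k=g)\le\sigma^k$ for all $g$. Since $\|q(sw)-s\,q(w)\|\le L$ for
$s\in S$, we also have $\|\EE q(w_{k+1})\|\le\sigma\|\EE q(w_k)\|+L$, and therefore
$\|\EE q(w_k)\|\le L/(1-\sigma)$ for all $k$.

As $q$ is unbounded, we can choose $g$ and a finite $F$ with
$\delta_F(e,g)\ge M+2L/(1-\sigma)+6$. Let $k$ be least with $\sigma^k|F|(Lr)^p\le1$, so that
$k=O(\log r)$, and let $w,w'$ be independent copies of $w_k$. Up to an error of norm at most $4$,
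$$Q(wa,gw'b)=Q(wa,w)-q(w)+q(g)+g\,q(w')+Q(gw',gw'b).$$
Restrict this to $F$ and take expectations. By \eqref{fubini},
$\EE\,\delta_F(wa,w)^p\le\sigma^k|F|\,\|q(a)\|^p\le1$, so the first term contributes a vector of norm at
most $1$. The same is true of the last term. The second and fourth contribute at most $L/(1-\sigma)$
each. Thus $\EE\,\delta_F(wa,gw'b)\ge M$. Choose values of $w,w'$ with $\delta_F(wa,gw'b)\ge M$, and
put $z=w^{-1}$ and $m=w^{-1}gw'$.
\end{proof}

%%%%%%%%%%%%
\section{Sprawl of groups with a quasi-cocycle}\label{sec-main}

\begin{theorem}\label{main}
Let $G\in\cQ$ and let $S$ be any finite symmetric generating set. There are constants $A,C,c>0$ such
that
\begin{equation}\tag{$\dagger$}\label{growth}
\omega^n\le|S_n|\le|B_n|\le A\,\omega^n\qquad(n\ge0),
\end{equation}
and such that, for independent uniformly distributed $x,y\in S_n$,
$$\PP\bigl(d(x,y)\le2n-2j\bigr)\le Ce^{-cj}\qquad(0\le j\le n).$$
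In particular the average distance on $S_n$ is $2n-O(1)$, and $E(G,S)=2$.
\end{theorem}

Only the constants can be improved. In any group, $x$ and $y$ have the same prefix of length $j$ with
probability at least $1/|S_j|\ge|S|^{-j}$, and then $d(x,y)\le2n-2j$. Nonamenability cannot be
dropped either: $\Z$ has an unbounded cocycle into $\ell^2(\Z)$, and its sprawl is $1$.

\subsection{Definite exponential growth}

We join two typical words with a marker, in such a way that the junction can be located from the
product.

\begin{lemma}[Gluing lemma]\label{glue}
Let $M\ge10$ and $0<\epsilon\le\frac12$. There are integers $j,k,N$, a finite set $F^*$, and a set of
{\em good} elements containing all but a proportion $\epsilon$ of each $S_n$ with $n\ge j$, for which
the following holds. To each pair of good elements $x,y$ one can assign an element $g=x\star y=xmy$
with $|m|\le k$, and a window $\Phi\subset xF^*$, so that
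\begin{enumerate}
\item[(a)] $\delta_\Phi(e,u)\le1$ whenever $|u|\le|x|-j$, and $\delta_\Phi(u,g)\le1$ whenever
$d(u,g)\le|y|-j$;
\item[(b)] $\delta_\Phi(e,g)\ge M-4$;
\item[(c)] when $|x|$ and $|y|$ are fixed, the map $(x,y)\mapsto x\star y$ is at most $N$-to-one.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $F$ and $C_2$ from the marker lemma. For $j\ge2$ put $k=\lceil C_2\log j\rceil$ and
$F^*=B_{2k}F$. Call $x$ good if $|x|\ge j$ and neither $x$ nor $x^{-1}$ belongs to $V_{|x|-j}(F^*)$. By
the visibility lemma and \eqref{folner}, the proportion of $S_n$ that is not good is at most
$2C_1|F^*|\theta^j/(1-\theta)$. Since $|F^*|$ is polynomially bounded in $j$, we can fix $j$ so that
this is at most $\epsilon$.

Given good $x$ and $y$, apply the marker lemma to $a=x^{-1}x_{|x|-j}$ and $b=y_j$. We obtain
$z,m\in B_k$ such that the window $\Phi=xzF$ satisfies
$$\delta_\Phi(v,v')\ge M,\qquad\hbox{where } v=x_{|x|-j},\quad v'=xmy_j.$$
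We have $\Phi\subset xF^*$ and $g^{-1}\Phi=y^{-1}m^{-1}zF\subset y^{-1}F^*$, so (a) follows from the
goodness of $x$ and $y$. In particular $\delta_\Phi(e,v)\le1$ and $\delta_\Phi(v',g)\le1$, and
\eqref{triangle} gives (b).

Suppose that $(x',y')$ is another pair with the same lengths and the same product $g$, with data
$z',m'$ and window $\Phi'=x'z'F$. Properties (a) and (b) of $\Phi'$ give
$\delta_{\Phi'}(v,v')\ge M-8>1$. So $x'z'\in W_F(v,v')$, and this set has at most $|F|(L(2j+k))^p$
elements. Given $g$, the triple $(x'z',z',m')$ determines $(x',y')$, which proves (c).
\end{proof}

\begin{proof}[Proof of \eqref{growth}]
Apply the gluing lemma with $M=10$ and $\epsilon=\frac12$. For $n\ge j$ it gives
$\frac14|S_n|^2\le N|B_{2n+k}|\le N|B_k||B_{2n}|$. By \eqref{folner}, there is a constant $N'$ with
$|S_{2n}|/N'\ge(|S_n|/N')^2$ for all $n\ge j$. Iterating and taking roots, we get
$\omega^n\ge|S_n|/N'$. One more use of \eqref{folner} gives the bound on $|B_n|$.
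\end{proof}

\subsection{Spheres spread out}

Next we show that a large window tells most pairs of points on a sphere apart. If many words looked
alike, then gluing their prefixes of different lengths to other words would produce more elements
than \eqref{growth} allows.

\begin{lemma}[No concentration]\label{noatoms}
For every $0<\eta\le1$ there is an $R$ with the following property. If $n\ge R$, and $X\subset S_n$
satisfies $\delta_{B_R}(x,x')\le11$ for all $x,x'\in X$, then $|X|\le\eta\,\omega^n$.
\end{lemma}

\begin{proof}
Apply the gluing lemma with $M=24$ and $\epsilon=\eta/(8A^2)$, and fix an integer
$T>8A^2N\omega^k/\eta$. Put $t_i=3^{i-1}t_1$ and $R=3t_T$, where $t_1\ge j+k$ is so large that
$$F^*\subset B_{t_1},\qquad \sum_{i\ge1}C_1A^2\omega^{-t_i}\le\frac\eta2,\qquad
|F^*|(3Lt)^p\le\frac{\eta\,\omega^t}{8A}\quad\hbox{for all }t\ge t_1.$$

Suppose $|X|>\eta\omega^n$. Discard every $x$ for which $x^{-1}\in V_{n-3t_i}(B_{2t_i})$ for some
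$i\le T$. By the visibility lemma and \eqref{growth}, we discard at most
$\sum_iC_1A^2\omega^{n-t_i}$ elements, so the remaining set $X'$ has more than $\eta\omega^n/2$. By
\eqref{unseen}, $\delta_{B_{2t_i}}(x,x_t)\le1$ for $x\in X'$ and $3t_i\le t\le n$. Fix one element of
$X'$ and let $v_i$ be its prefix of length $3t_i$. The hypothesis on $X$ and \eqref{triangle} give
\begin{equation}\label{alike}
\delta_{B_{2t_i}}(v_i,x_t)\le15\qquad(x\in X',\ 3t_i\le t\le n).
\end{equation}

By \eqref{growth}, the elements of $X'$ have at least $\eta\omega^{t_i}/(2A)$ distinct prefixes of
length $t_i$. Let $U_i$ consist of those prefixes that are good and do not lie in $W_{F^*}(e,v_i)$. Each
of the two conditions removes at most $\eta\omega^{t_i}/(8A)$ prefixes, so
$|U_i|\ge\eta\omega^{t_i}/(4A)$. By (c), each of the sets
$$P_i=\{u\star y: u\in U_i,\ y\in S_{R-t_i}\hbox{ good}\}\subset B_{R+k}\qquad(1\le i\le T)$$
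has at least $\eta\omega^R/(8AN)$ elements. Since $|B_{R+k}|\le A\omega^{R+k}$, the choice of $T$ forces
two of them to meet. Say $g=u\star y=u'\star y'$, with $u\in U_i$, $u'\in U_{i'}$ and $i<i'$.

Let $\Phi\subset uF^*\subset B_{2t_i}$ be the window of the pair $(u,y)$. The definition of $U_i$ gives
$\delta_\Phi(e,v_i)\le1$, and \eqref{alike} gives $\delta_\Phi(v_i,u')\le15$. Also
$d(u',g)\le k+R-t_{i'}\le|y|-j$, so $\delta_\Phi(u',g)\le1$ by (a). Hence $\delta_\Phi(e,g)\le19$. This
contradicts (b), which says that $\delta_\Phi(e,g)\ge20$.
\end{proof}

Applying this estimate to successive blocks of a word makes it exponential.

\begin{proposition}[Exponential separation]\label{separate}
There is an integer $b$ such that for all $0\le r\le n$ and all $y\in G$,
$$\#\{x\in S_n:\delta_{B_r}(x,y)\le3\}\le2A\cdot2^{-\lfloor r/b\rfloor}\omega^n.$$
\end{proposition}

\begin{proof}
Take $R$ from Lemma~\ref{noatoms} for $\eta=(4A)^{-2}$, and let $F=B_R$. Choose $b\ge\max(R,2)$ so that
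$\omega^{b/8}\ge4$ and
\begin{equation}\label{choiceb}
A|F|(Ll^2)^p\le l^{-2}\omega^{l/2}\qquad\hbox{for all }l\ge b.
\end{equation}
Put $h=\lfloor r/b\rfloor$, and let $x$ belong to the set being counted. For $0\le i<h$ the window
$x_{ib}F$ is contained in $B_r$. Call the index $i$ {\em shielded} if
$\delta_{x_{ib}F}(x_{(i+1)b},x)\le1$.

First count the words with at least $h/2$ shielded indices. If $i$ is shielded, then the block
$u=x_{ib}^{-1}x_{(i+1)b}\in S_b$ satisfies $\delta_F(u,x_{ib}^{-1}y)\le5$. For a given prefix $x_{ib}$,
any two such blocks $u,u'$ have $\delta_F(u,u')\le11$, so there are at most $\eta\omega^b$ of them.
Choose the set of shielded indices, then the $h$ blocks from left to right, and then the rest of the
word. By \eqref{growth}, this gives at most
$$2^h\eta^{h/2}A^{h+1}\omega^n=A\,2^{-h}\omega^n$$
words.

Now suppose that more than $h/2$ indices are unshielded. The vectors
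$\Delta_t=Q(x_t,x)-Q(x_{t+1},x)$ have norm at most $L$, and
$Q(x_{(i+1)b},x)=\sum_{(i+1)b\le t<n}\Delta_t$. Since $\sum_{l\ge b}l^{-2}\le1$, for each unshielded $i$
there is a time $t=ib+l$ with $l\ge b$ and $\|\Delta_t\one_{x_{ib}F}\|>l^{-2}$. The vector
$x_t^{-1}\Delta_t$ depends only on the letters of $x$ after time $t$. Once these letters are known,
\eqref{fubini} leaves at most $|F|(Ll^2)^p$ possibilities for $x_t^{-1}x_{ib}$, that is, for the subword
between times $ib$ and $t$.

Working greedily from the left, select disjoint intervals $[ib,ib+l)$ of this kind that cover all the
points $ib$ with $i$ unshielded. An interval of length $l\ge b$ contains at most $2l/b$ multiples of $b$,
so the selected lengths $l_1,l_2,\dots$ add up to at least $hb/4$. For a given family of intervals,
choose the word from right to left, using \eqref{growth} in the gaps. By \eqref{choiceb}, the number of
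words is at most
$$A\omega^n\prod_\nu A|F|(Ll_\nu^2)^p\,\omega^{-l_\nu}\le A\omega^n\,\omega^{-hb/8}\prod_\nu l_\nu^{-2}
\le A\omega^n4^{-h}\prod_\nu l_\nu^{-2}.$$
There are $h$ possible left endpoints, so the sum of $\prod_\nu l_\nu^{-2}$ over all families is at most
$(1+\sum_{l\ge b}l^{-2})^h\le2^h$. This case therefore also gives at most $A\,2^{-h}\omega^n$ words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $0\le j\le n$ and $r=\lfloor j/2\rfloor$. If $d(x,y)\le2n-2j$, then some $u\in G$ is within distance
$n-j$ of both $x$ and $y$. By \eqref{unseen} and \eqref{triangle}, either one of $x^{-1},y^{-1}$ belongs
to $V_{n-j}(B_r)$, or else $\delta_{B_r}(x,y)\le3$. The visibility lemma, \eqref{growth} and
Proposition~\ref{separate} now give
$$\PP\bigl(d(x,y)\le2n-2j\bigr)\le2C_1A^2\omega^{r-j}+2A\cdot2^{-\lfloor r/b\rfloor}\le Ce^{-cj}.$$
Summing over $j$ bounds the expectation of $2n-d(x,y)$ independently of $n$.
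\end{proof}

\begin{remark}[Related arguments]
Two of our counting schemes have geometric precedents.
\begin{itemize}
\item Deducing \eqref{growth} from a gluing map with bounded fibers is the method used by Yang
\cite{Yang} for actions with a contracting element. The marker lemma plays the part of his extension
lemma.
\item Proving that a set of words is small by inserting a pattern at many possible places goes back to
Kesten \cite{Kes}. It is used with loxodromic elements in \cite{Choi,DY}, and we use it again in the
next section.
\end{itemize}
In the papers on groups, the inserted piece is found again by projecting to an axis. Here that work is
done by \eqref{walls} and the visibility lemma.
\end{remark}

%%%%%%%%%%%%
\section{Products with arbitrary generating sets}\label{sec-prod}

A finitely generated group $H$ has {\em rapid decay} if there is a polynomial $P$ such that
$\|f*f'\|_2\le P(n)\|f\|_2\|f'\|_2$ whenever $f$ is supported in the ball of radius $n$. The property
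passes to finitely generated subgroups and to direct products. It holds for groups of polynomial growth
\cite{Jol}, groups acting properly and cocompactly on CAT(0) cube complexes \cite{CR}, cocompact lattices
in $SL_3(\R)$ \cite{Laf}, and mapping class groups \cite{BeM}.

\begin{theorem}[Products]\label{products}
Let $\Gamma=G_1\times\cdots\times G_k\times H$, where $k\ge0$, each $G_i$ is in $\cQ$, and $H$ is a
finitely generated (possibly trivial) group with rapid decay. If $\Gamma$ has exponential growth, as it
does whenever $k\ge1$, then $E(\Gamma,S)=2$ for every finite symmetric generating set $S$.
\end{theorem}

In this section $S_n$, $B_n$ and $\omega$ refer to $(\Gamma,S)$. Each factor carries the projection of
$S$ as its generating set, so the projections are $1$-Lipschitz and the inclusions are Lipschitz. We
write $G_*=G_1\times\cdots\times G_k$. The plan is to show that, for most pairs, $y^{-1}x$ nearly
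determines $x$ and $y$. There are then too many such products for them to fit in a ball of radius much
less than $2n$.

\subsection{Growth}

\begin{lemma}[Polynomial correction]\label{poly}
For $n\ge2$ we have $|B_n|\le n^{O(1)}\omega^n$.
\end{lemma}

\begin{proof}
For $a\in G_*$ let $Y_a=\{h\in H:(a,h)\in B_n\}$, and consider pairs $a,b$ with $Y_a,Y_b$ nonempty. By
Cauchy--Schwarz,
$$|Y_a||Y_b|\le|Y_aY_b|^{1/2}\|\one_{Y_a}*\one_{Y_b}\|_2\le P(n)\bigl(|Y_aY_b|\,|Y_a|\,|Y_b|\bigr)^{1/2},$$
so $|Y_a||Y_b|\le P(n)^2|Y_aY_b|$. (This is Sapir's rapid expansion inequality \cite{Sap}.)

In each $G_i$, apply the marker lemma with $M=2$ to the coordinates of $a^{-1}$ and $b$. We get
$z,m\in G_*$ of length $O(\log n)$ whose coordinates satisfy $a_iz_i\in W_{F_i}(e,a_im_ib_i)$. By
\eqref{walls}, and because $z$ and $m$ take $n^{O(1)}$ values, the map $(a,b)\mapsto amb$ has fibers of
size $n^{O(1)}$. The set $\{amb\}\times Y_aY_b$ lies in $B_{2n+O(\log n)}$. Summing over $a$ and $b$, we
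obtain $|B_n|^2\le n^{\kappa}|B_{2n}|$ for a constant $\kappa$. Thus
$$\frac{\log|B_n|}{n}\le\log\omega+\sum_{i\ge0}\frac{\kappa\log(2^in)}{2^{i+1}n}
=\log\omega+O\Bigl(\frac{\log n}n\Bigr).\qedhere$$
\end{proof}

\subsection{One factor at a time}

Let $G$ be one of the $G_i$, and write $x\mapsto\bar x$ for the projection to $G$. Take $F\subset G$ from
the marker lemma with $M=18$, and abbreviate $W_F$ to $W$. Nothing is assumed about how the spheres of
$\Gamma$ project to $G$, and the projected word may carry very little information over long periods. The
first alternative below allows for this.

\begin{proposition}[Recovering a coordinate]\label{factor}
There are sets $\cE,\cF\subset G$, depending on $n$ and of size $e^{o(n)}$, with the following property.
Uniformly in $y\in S_n$, all but $o(|S_n|)$ elements $x\in S_n$ satisfy
$$\bar x\in\cE\qquad\hbox{or}\qquad W(\bar y,\bar x)\cap\cF\ne\emptyset.$$
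\end{proposition}

\begin{proof}
Let $n$ be large and $l=\lceil\log^2n\rceil$. Starting from the left, divide each word into {\em blocks}
of $l$ letters, and group the blocks into {\em stretches} of $l$ blocks. This leaves a remainder of fewer
than $l^2$ letters. For a constant $\alpha$ to be chosen below, call $g\in G$ {\em rare} if at most
$n^{-\alpha}\omega^l$ elements of $S_l$ project to $g$. By Lemma~\ref{poly}, at most $n^{\alpha+1}$ elements
are not rare. A block is rare if its projection is rare, and a stretch is {\em active} if it contains at
least two rare blocks.

Let $\cE$ be the set of projections of elements of $B_n$ having at most $\sqrt n$ active stretches. The
projection of an inactive stretch takes at most $l\,|S|^ln^{(\alpha+1)l}=e^{O(l\log n)}$ values, and there
are at most $n/l^2$ stretches. Recording also which stretches are active, and spelling out these and the
remainder, we find
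$$\log|\cE|=O\Bigl(\frac{n\log n}{l}+\sqrt n\,l^2\Bigr)=o(n).$$
Let $K$ be the ball of radius $C_2\log(l^2)$ in $G$, so that $|K|=l^{O(1)}$. Put
$\cF=\cE K\cE^{-1}\cE K$. This set has size $e^{o(n)}$ and contains $\cE K$.

Fix $y$. For $x\in S_n$ and $0\le t\le n$, let
$$P_t=\bar x_tK^2\cup W(\bar y,\bar x_t),\qquad P'_t=\bar x_tK^2\cup W(\bar x_t,\bar x).$$
These sets have size $n^{O(1)}$. Call $x$ {\em tidy} if $P_t\cap P'_{t'}=\emptyset$ whenever the interval
$[t,t']$ contains a rare block. To count untidy words, fix $t$, $t'$, the position $[i,i+l]$ of the block,
and the letters before and after the block. The set $\bar x_i^{-1}P_t$ is determined by the letters
before, and $\bar x_{i+l}^{-1}P'_{t'}$ by the letters after. If $P_t$ meets $P'_{t'}$, then the projection
$\bar x_i^{-1}\bar x_{i+l}$ of the block is therefore one of $n^{O(1)}$ known elements. As it is rare, the
block has at most $n^{O(1)-\alpha}\omega^l$ values. By Lemma~\ref{poly}, there are at most
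$n^{O(1)-\alpha}\omega^n$ untidy words in all, where the $O(1)$ does not depend on $\alpha$. Fix $\alpha$ so
that this is at most $|S_n|/n$.

It remains to bound the set $X$ of tidy words for which both alternatives fail. Each $x\in X$ has more
than $\sqrt n$ active stretches. Let $[t_-,t_+]$ be one of the first $\lfloor\sqrt n\rfloor$ of them, and
let $t$ be the time at which its first rare block ends. Then $\bar x_t\in\cE$, and both $[t_-,t]$ and
$[t,t_+]$ contain rare blocks. Apply the marker lemma to $\bar x_t^{-1}\bar x_{t_-}$ and
$\bar x_t^{-1}\bar x_{t_+}$. We get $z,m\in K$ such that
$$\delta_{\zeta F}(\bar x_{t_-},\gamma\bar x_{t_+})\ge18,\qquad\hbox{where }
\zeta=\bar x_tz,\quad\gamma=\bar x_tm\bar x_t^{-1}.$$
Because $G$ is a direct factor, $\gamma x=x_t\,m\,(x_t^{-1}x)$ is the word $x$ with $m$ inserted at time
$t$. Its length is at most $n+O(\log l)$.

We claim that the map $(x,t)\mapsto\gamma x$ has fibers of size $l^{O(1)}$. Consider the set
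$$Z=\{\xi\in\cE K:\delta_{\xi F}(\bar y,\gamma\bar x)\ge14\},$$
which depends only on $\gamma x$. Both $\zeta$ and $\gamma^{-1}\zeta=\bar x_tm^{-1}z$ lie in $\bar x_tK^2$.
Tidiness thus gives $\zeta\notin W(\bar y,\bar x_{t_-})$ and
$\gamma^{-1}\zeta\notin W(\bar x_{t_+},\bar x)$, and so $\zeta\in Z$ by \eqref{triangle}. On the other hand,
\begin{equation}\label{local}
Z\subset W(\bar x_{t_-},\bar x_t)\ \cup\ W(\bar x_{t_-},\gamma\bar x_{t_+})\ \cup\
\gamma W(\bar x_t,\bar x_{t_+}).
\end{equation}
To see this, let $\xi\in\cE K$ lie outside the right-hand side, and put $\xi'=\gamma^{-1}\xi$. Both $\xi$
and $\xi'$ belong to $\cF$, so neither belongs to $W(\bar y,\bar x)$.
\begin{itemize}
\item We have $\delta_{\xi F}(\bar y,\bar x_{t_-})\le5$. Indeed, if $\xi\in W(\bar y,\bar x_{t_-})$, then
tidiness gives $\xi\notin W(\bar x_t,\bar x)$, and we apply \eqref{triangle} along the chain
$\bar y,\bar x,\bar x_t,\bar x_{t_-}$.
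\item We have $\delta_{\xi'F}(\bar x_{t_+},\bar x)\le5$. Indeed, if $\xi'\in W(\bar x_{t_+},\bar x)$, then
tidiness gives $\xi'\notin W(\bar y,\bar x_t)$, and we use the chain $\bar x_{t_+},\bar x_t,\bar y,\bar x$.
\end{itemize}
The chain $\bar y,\bar x_{t_-},\gamma\bar x_{t_+},\gamma\bar x$ now gives
$\delta_{\xi F}(\bar y,\gamma\bar x)\le5+1+5+2=13$, which proves \eqref{local}.

By \eqref{local} and \eqref{walls}, $|Z|=l^{O(1)}$. So $\gamma x$ determines $(\zeta,z,m)$ up to $l^{O(1)}$
choices, and these in turn determine $\bar x_t$, $\gamma$ and $x$. They also determine $t$: any two of the
chosen times are separated by a rare block, so by tidiness they give different values of $\bar x_t$. This
proves the claim. Since $\Gamma$ is nonamenable, \eqref{folner} yields
$$|X|\,\lfloor\sqrt n\rfloor\le l^{O(1)}|B_{n+O(\log l)}|\le(\log n)^{O(1)}|S_n|,$$
and hence $|X|=o(|S_n|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{products}]
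Call $(y,x)\in S_n\times S_n$ {\em typical} if the conclusion of Proposition~\ref{factor} holds in every
factor $G_i$. The proportion of typical pairs tends to $1$. For a typical pair with $g=y^{-1}x$, in each of
these factors we have
$$\bar y\in\cE\bar g^{-1}\cup\cF\,W(e,\bar g)^{-1}.$$
Thus, if $g=(b,h)\in G_*\times H$, the $G_*$-coordinate of $y$ lies in a set $T(b)$ that depends only on
$b$ and $n$, and $|T(b)|\le e^{o(n)}$ uniformly in $b$. (If $k=0$, then $G_*$ is trivial and all pairs are
typical.)

Let $X_a=\{h\in H:(a,h)\in S_n\}$, and let $N(g)$ count the typical pairs with $y^{-1}x=g$. Then
$N(b,h)\le\sum_{a\in T(b)}(\one_{X_a^{-1}}*\one_{X_{ab}})(h)$. By Cauchy--Schwarz and rapid decay,
$$\sum_gN(g)^2\le e^{o(n)}\sum_{a,b}\|\one_{X_a^{-1}}*\one_{X_{ab}}\|_2^2
\le e^{o(n)}\sum_{a,b}|X_a||X_{ab}|=e^{o(n)}|S_n|^2.$$
Fix $0<\epsilon<1$. Using Cauchy--Schwarz once more, the number of typical pairs with
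$d(x,y)\le(2-\epsilon)n$ is at most
$$|B_{\lfloor(2-\epsilon)n\rfloor}|^{1/2}\,e^{o(n)}|S_n|\le\omega^{-\epsilon n/2+o(n)}|S_n|^2.$$
Since $\omega>1$, this is a vanishing proportion of all pairs. As $\epsilon$ was arbitrary,
$E(\Gamma,S)=2$.
\end{proof}

%%%%%%%%%%%%
\section{The range of the theorems}\label{sec-range}

\subsection{Cohomology and measure equivalence}

\begin{corollary}\label{examples}
A finitely generated group $G$ belongs to $\cQ$, and so satisfies Theorem~\ref{main} and may be used as a
factor in Theorem~\ref{products}, in each of the following cases:
\begin{enumerate}
\item $G$ is nonamenable and $H^1(G,\ell^p(G))\ne0$ for some $1<p<\infty$;
\item the first $\ell^2$-Betti number of $G$ is positive;
\item $G$ is measure equivalent to a countable acylindrically hyperbolic group.
\end{enumerate}
\end{corollary}

Osin \cite{Osin} constructed finitely generated torsion groups satisfying (2), and Osin and Thom \cite{OT}
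constructed finitely generated simple ones. None of these is acylindrically hyperbolic, since
acylindrically hyperbolic groups contain free subgroups and are not simple \cite{DGO}.

\begin{proof}
A bounded cocycle into a uniformly convex space is a coboundary, so in case (1) there is an unbounded
cocycle. A group satisfying (2) is nonamenable \cite{CG} and has $H^1(G,\ell^2(G))\ne0$ \cite{BV}.

For (3), let $\Lambda$ be the acylindrically hyperbolic group. Let $(\Sigma,\nu)$ be a standard measure
space with commuting measure-preserving actions of $\Lambda$ and $G$, which have fundamental domains $X$ and
$Y$, respectively, of finite measure. Let $\chi:\Sigma\to\Lambda$ be the $\Lambda$-equivariant map with
$\chi^{-1}(e)=X$. As a $G$-module, $L^2(\Sigma)\cong\ell^2(G;L^2(Y))$. We use three known facts.
\begin{itemize}
\item There is a quasi-cocycle $q:\Lambda\to\ell^2(\Lambda)$ whose coboundary is nonzero in
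$H_b^2(\Lambda,\ell^2(\Lambda))$ (Hull--Osin \cite{HO}).
\item The induction map $H_b^2(\Lambda,\ell^2(\Lambda))\to H_b^2(G,L^2(\Sigma))$ is injective (Monod--Shalom
\cite[\S4]{MS}). On homogeneous cochains it is $f\mapsto\tilde f$, where
$$\tilde f(g_0,\dots,g_d)(\sigma)=f\bigl(\chi(g_0^{-1}\sigma),\dots,\chi(g_d^{-1}\sigma)\bigr)(e).$$
\item There is a measured $G$-space $\Omega$ such that, naturally in the separable unitary $G$-module $V$, the
space $H_b^2(G,V)$ is isomorphic to the space of bounded measurable equivariant alternating cocycles
$\Omega^3\to V$, modulo null sets (Burger--Monod \cite{BuM}; see also \cite[\S2]{MS}).
\end{itemize}
Let $Q(a,b)=a\,q(a^{-1}b)$ and define $\tilde Q$ by the formula above. Its coboundary $\beta$ is a bounded
cocycle with values in $L^2(\Sigma)$, and $[\beta]\ne0$. In particular $G$ is nonamenable. However, the
functions $\tilde Q(g_0,g_1)$ are only known to be square-summable on almost every $\Lambda$-orbit. We bring
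them into $L^2(\Sigma)$ by the usual device of cutting down by a large projection (compare \cite{Thom}).

The finite von Neumann algebra $\cM=L^\infty(\Sigma)^G\rtimes\Lambda$ acts on $L^2(\Sigma)$. It commutes with
$G$ and with multiplication by $\Lambda$-invariant functions. Its action therefore extends, piece by piece
and still commuting with $G$, to the functions that are square-summable on almost every $\Lambda$-orbit. For
$X'\subset X$, the $\cM$-module $L^2(\Lambda X')$ has dimension $\nu(X')/\nu(Y)$. Indeed, by additivity we may
assume that $X'$ lies in one $G$-translate of $Y$, and then the module is isomorphic to
$L^2(\cM)\one_{GX'}$.

Partition $X$ into sets $X_1,X_2,\dots$ so that $\xi_{i,s}=\tilde Q(e,s)\one_{\Lambda X_i}$ is in
$L^2(\Sigma)$ for all $i$ and all generators $s$. The least projection $\pi_{i,s}\in\cM$ fixing $\xi_{i,s}$
has trace $\dim_{\cM}\overline{\cM\xi_{i,s}}\le\nu(X_i)/\nu(Y)$. Hence the projections
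$\pi_J=1-\bigvee_{i>J,\,s\in S}\pi_{i,s}$ increase to $1$. Put $q_J(g)=\pi_J\tilde Q(e,g)$. Then
$q_J(s)\in L^2(\Sigma)$ for $s\in S$, and the coboundary of $q_J$ is $\pi_J\beta$, which is bounded in
$L^2(\Sigma)$. By induction on word length, $q_J$ is a quasi-cocycle with values in $L^2(\Sigma)$. If every
$q_J$ were bounded, then $[\pi_J\beta]=0$ for all $J$. The cocycle on $\Omega^3$ representing $[\beta]$ would
then be annihilated by every $\pi_J$, and so would vanish. Thus some $q_J$ is unbounded.
\end{proof}

\subsection{Lattices}

When $k=0$, the proof of Theorem~\ref{products} uses only that $P(n)=e^{o(n)}$. So every group of exponential
growth with this weaker decay property is statistically hyperbolic for all generating sets. Estimates of this
kind for cocompact lattices of higher rank are announced in the recent preprint \cite{BC}, on which nothing
above depends.

Our results do not reach the irreducible non-uniform lattices of higher rank, which fail to have rapid decay.
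Since symmetric spaces of noncompact type have sprawl $2$ \cite{DLM}, we expect the same of these groups.

\begin{conjecture}
Every lattice in a noncompact connected semisimple Lie group with finite center is statistically hyperbolic for
every finite generating set.
\end{conjecture}

\end{document}
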